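\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{Theo}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\Sb}{{\mathbb S}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\one}{\mathbf{I}}
\newcommand{\dd}{{\rm d}}
\newcommand{\qtx}[1]{\quad\text{#1}\quad}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}

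\title[Carmona's formula for one-channel unitary operators]
{An elementary proof of Carmona's formula for one-channel unitary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Carmona formula of Bourget, Moreno, Sadel and
Taarabt for one-channel unitary operators. After cutting the channel by an
absorbing boundary, a telescoping sum and Parseval's identity give the moments
of the approximating measures exactly, together with the contribution of the
finitely supported eigenfunctions. No spectral averaging and no boundary values
of Green's functions are needed.
\end{abstract}

\maketitle

\section{Setup and result}

Carmona's formula \cite{Car} recovers the spectral measure of a one-dimensional
Schr\"odinger operator from the growth of its transfer matrices. It leads to a
useful criterion for absolutely continuous spectrum \cite{LS}. Sadel extended
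the formula to Hermitian one-channel and finite hopping operators
\cite{Sa-OC,Sa-Tr}, and a matrix-valued version has recently appeared in
\cite{BST}. These extensions are obtained by averaging over a boundary
condition. For CMV matrices the corresponding statement is the
Bernstein--Szeg\H{o} approximation \cite[Section~1.7]{Si}, which is proved with
orthogonal polynomials.

Bourget, Moreno, Sadel and Taarabt \cite{BMST} introduced one-channel unitary
operators, building on the scattering zippers of \cite{MS}. Their main theorem
is a Carmona formula for this class. In contrast to the CMV case, the transfer
matrices may be singular on the unit circle, and finitely supported
eigenfunctions may add a point measure. The proof in \cite[Sections~3 and~4]{BMST}
has five steps. Products of transfer matrices are expressed through resolvents
of unitary truncations. The Green's function is averaged over the outer boundary
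condition. The density is found as a radial limit of a Poisson transform. The
atoms are identified by the spectral averaging theorem for rank one
perturbations. Finally, resolvent convergence gives the limit.

\vspace{.2cm}

Here the same theorem is proved without these steps. We truncate the operator to
a finite matrix $C$ with $\one-CC^*=gg^*$, where $g$ is the last mode of the
channel that is kept. Telescoping gives
\[
\one\,=\,R\,+\,\sum_{k\geq0}(C^kg)(C^kg)^*,
\]
where $R$ projects onto the eigenfunctions that do not reach the boundary. By
Parseval's identity, the two terms on the right produce the two terms of
Carmona's formula. We also obtain an exact identity at every finite level
(Proposition~\ref{prop-exact}).

The tools are classical. Matching moments is the mechanism behind the
Bernstein--Szeg\H{o} approximation. The identity above is a finite-dimensional
instance of the canonical decomposition and the isometric model of a contraction
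\cite{SNF}. For quantum walks, Feldman and Hillery \cite{FH} identified first
arrival amplitudes with Taylor coefficients of a transmission amplitude; see
\cite{GVWW} for first returns. The splitting of an absorbed walk into bound
states and a decaying part appears in \cite{HS} and \cite[Section~7]{KSS}. The
contribution of this note is to combine these ideas into a direct proof of the
theorem of \cite{BMST}. No result of the works just cited is assumed.

\vspace{.2cm}

Sections~\ref{sub-oc} and~\ref{sub-tr} recall the definitions of \cite{BMST},
and Section~\ref{sub-res} states the results. Section~\ref{sec-ex} contains two
examples, which the proofs do not use. The absorbing boundary is introduced in
Section~\ref{sec-abs}, and the proofs are completed in Section~\ref{sec-proof}.
The appendix checks that the transfer matrices are well defined.

\subsection{One-channel unitary operators}\label{sub-oc}

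Let $\GG=\bigsqcup_{n\geq0}\Sb_n$ with shells of size $2\leq|\Sb_n|<\infty$.
Scalar products are linear in the second argument. In each
$\CC^{\Sb_n}\subset\ell^2(\GG)$ fix orthonormal vectors $e_{(n,-)},e_{(n,+)}$
and put
\[
Q_n=\pmat{e_{(n,-)}&e_{(n,+)}}:\CC^2\to\CC^{\Sb_n},\qquad
P_n=\one_{\Sb_n}-Q_nQ_n^*.
\]
For $\Psi\in\ell^2(\GG)$ we write $\Psi_n$ for its restriction to $\Sb_n$, and
$\Psi_{(n,\pm)}=\langle e_{(n,\pm)},\Psi\rangle$. The root vector is
$e=e_{(0,-)}$.

Let $\Vv=\bigoplus_{n\geq 0}V_n$ with $V_n$ unitary on $\CC^{\Sb_n}$. Fix $u$ in
the unit circle $\UU(1)$ and unitary $2\times2$ matrices $W_n$, $n\geq1$. Let
$\Ww$ be the unitary operator that multiplies $e$ by $u$, acts by $W_n$ in the
ordered basis $e_{(n-1,+)},e_{(n,-)}$, and is the identity on every $\Ran P_n$.
The associated \emph{one-channel unitary operator} is
\[
\Uu=\Ww\Vv .
\]
The boundary condition $u$ is arbitrary and is suppressed in the notation. As in
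\cite{BMST}, the channel is assumed to be unbroken.

\vspace{.2cm}
\noindent{\bf Assumptions}
\begin{enumerate}
\item[(A1)] For each $n\geq0$ there is $k\geq1$ with
$\langle e_{(n,+)},V_n^ke_{(n,-)}\rangle\neq0$.
\item[(A2)] For each $n\geq1$ the upper right entry of $W_n$ is nonzero.
\end{enumerate}
\vspace{.2cm}

Let $\HH_n=\bigoplus_{j\leq n}\CC^{\Sb_j}$ and
$\LL_n=\HH_n\ominus\CC e_{(n,+)}$, and let $\Pi_n$ be the orthogonal projection
onto $\LL_n$. By construction,
\begin{equation}\label{eq-flag}
\HH_n\text{ reduces }\Vv,\qquad \LL_n\text{ reduces }\Ww,\qquad
e\in\LL_n\subset\HH_n\subset\LL_{n+1}.
\end{equation}

\subsection{Transfer matrices}\label{sub-tr}

For $M=\smat{\alpha&\beta\\ \gamma&\delta}$ with $\beta\neq0$ put
\[
\varphi_\sharp(M)=\frac1\beta\pmat{1&-\alpha\\ \delta&\beta\gamma-\alpha\delta},
\qquad
\varphi_\flat(M)=\frac1\beta\pmat{\beta\gamma-\alpha\delta&\delta\\ -\alpha&1}.
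\]
Solving the system $y=Mx$ for $x_2$ and $y_2$ gives
\begin{equation}\label{eq-solve}
\pmat{x_2\\y_2}=\varphi_\sharp(M)\pmat{y_1\\x_1},\qquad
\pmat{y_2\\x_2}=\varphi_\flat(M)\pmat{x_1\\y_1}.
\end{equation}
Both matrices have determinant $\gamma/\beta$, which has modulus one if $M$ is
unitary.

The $n$-th shell is described by
\[
M_{z,n}=\pmat{\alpha_{z,n}&\beta_{z,n}\\ \gamma_{z,n}&\delta_{z,n}}
=Q_n^*(z^{-1}V_n-P_n)^{-1}Q_n .
\]
The inverse exists for $0<|z|<1$, and $M_{z,n}$ is continued from there as a
rational function. The following facts (cf.\ \cite[Section~1.2]{BMST}) are
proved in the appendix.

\begin{proposition}\label{prop-shell}\mbox{}
\begin{enumerate}[{\rm (a)}]
\item For $|z|=1$, the matrix $M_{z,n}$ is finite and unitary, and
$(z^{-1}V_n-P_n)\psi=Q_nx$ implies $Q_n^*\psi=M_{z,n}x$.
\item The rational function $z\mapsto\beta_{z,n}$ does not vanish identically.
\end{enumerate}
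\end{proposition}

The exceptional sets
\[
\Aa_n=\{z\in\UU(1):\beta_{z,j}=0\text{ for some }j\leq n\}
\qtx{and}\Aa=\bigcup_{n\geq0}\Aa_n
\]
are therefore finite and countable, respectively. For
$z\in\UU(1)\setminus\Aa_n$ and $1\leq j\leq n$, the transfer matrices are
\[
T_{z,0}=\varphi_\sharp(M_{z,0}),\qquad
T_{z,j}=\varphi_\sharp(M_{z,j})\,\varphi_\flat(W_j),\qquad
T_{z,[0,n]}=T_{z,n}\cdots T_{z,0}.
\]
All their determinants have modulus one.

\subsection{Carmona's formula and a criterion for a.c.\ spectrum}\label{sub-res}

Let $R$ be the orthogonal projection onto the closed span of the finitely
supported eigenvectors of $\Uu$. It commutes with $\Uu$. Define measures on
$\UU(1)$ by
\[
\mu(f)=\langle e,f(\Uu)e\rangle,\qquad
\nu(f)=\langle Re,f(\Uu)Re\rangle,\qquad
\rho_n(f)=\int_0^{2\pi}
\frac{f(e^{i\varphi})\,\dd\varphi}{\pi\,\|T_{e^{i\varphi},[0,n]}\smat{u\\1}\|^2}.
\]
Since $\Ww e=ue$, the measure $\mu$ is also the spectral measure of
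$\Vv\Ww=\Ww^*\Uu\Ww$ at $e$. The main result is \cite[Theorem~1]{BMST}.

\begin{Theo}\label{th-main}
For every boundary condition $u$, one has $\nu(\UU(1)\setminus\Aa)=0$ and
\[
\mu(f)=\nu(f)+\lim_{n\to\infty}\rho_n(f)\qquad\text{for all }f\in C(\UU(1)).
\]
\end{Theo}

We obtain it from a sharper statement. Let $R_n$ be the orthogonal projection
onto the span of the eigenvectors of $\Uu$ that lie in $\LL_n$. It also commutes
with $\Uu$.

\begin{proposition}\label{prop-exact}
For all $n\geq0$ and all integers $m$ with $|m|\leq2n+1$,
\[
\mu(z^m)=\langle e,\Uu^mR_ne\rangle+\rho_n(z^m).
\]
\end{proposition}

For completeness we also deduce the criterion \cite[Theorem~2]{BMST}.

\begin{Theo}\label{th-main2}
Let $p>1$, $\varphi_0<\varphi_1$ and
$I=\{e^{i\varphi}:\varphi_0<\varphi<\varphi_1\}$. If
\[
\liminf_{n\to\infty}\int_{\varphi_0}^{\varphi_1}
\|T_{e^{i\varphi},[0,n]}\|^{2p}\,\dd\varphi<\infty,
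\]
then, for every $u$, the measure $\mu-\nu$ is absolutely continuous on $I$ with
density in $L^p(I)$. Moreover, $\overline I\subset\supp(\mu-\nu)$ and
$\overline I\subset\sigma_{ac}(\Uu)$.
\end{Theo}

In \cite{BMST} these two theorems are then applied to random perturbations of
periodic scattering zippers. We do not revisit that application.

\section{Examples}\label{sec-ex}

\subsection{A free channel}
Let $|\Sb_j|=2$ and $V_j=\smat{0&1\\1&0}$ for $j\leq n$, and let
$W_j=\smat{0&1\\1&0}$ for $1\leq j\leq n$. Then
$T_{z,j}=\smat{z^{-1}&0\\0&z}$, so $\rho_n$ is the normalized Haar measure, and
$R_n=0$. One finds $\Uu^{n+1}e=\Ww e_{(n,+)}$ and
$\Uu^{-n-1}e=\bar u\,e_{(n,+)}$. Hence $\mu(z^{2n+2})$ is $u$ times the upper
left entry of $W_{n+1}$, which need not vanish. The range of $m$ in
Proposition~\ref{prop-exact} is therefore optimal.

\subsection{A Grover coin}
Let $u=1$, let $\CC^{\Sb_0}$ have the orthonormal basis $e,e',e_{(0,+)}$, and
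let $V_0=\frac23J-\one$, where all entries of $J$ equal one. Then $R_0$ projects
onto the eigenvector $e-e'$, whose eigenvalue is $-1$. One computes
\[
\alpha_{z,0}=\frac{z(z-1)}{z+3},\qquad \beta_{z,0}=\frac{2z(z+1)}{z+3},\qquad
\dd\rho_0=\frac{4}{|3-e^{i\varphi}|^2}\,\frac{\dd\varphi}{2\pi}.
\]
Thus $\Aa_0=\{-1\}$. For $m=0$ and $m=1$, Proposition~\ref{prop-exact} reads
$1=\frac12+\frac12$ and $-\frac13=-\frac12+\frac16$.

\section{Transfer matrix and absorbing boundary}\label{sec-abs}

We first verify the property for which the transfer matrices were designed in
\cite{BMST}: they propagate solutions of the eigenvalue equation.

\begin{lemma}\label{lem-transfer}
Let $z\in\UU(1)\setminus\Aa_n$, let $\Psi\in\ell^2(\GG)$ satisfy
$\Pi_n(\Uu-z)\Psi=0$, and put $\Phi=z^{-1}\Vv\Psi$. Then
\[
\pmat{\Phi_{(n,+)}\\ \Psi_{(n,+)}}
=\bar u\,\langle e,\Psi\rangle\;T_{z,[0,n]}\pmat{u\\1}.
\]
\end{lemma}

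\begin{proof}
The hypothesis is $\Pi_n\Psi=\Pi_n\Ww\Phi$. It says that
$\Psi_{(0,-)}=u\Phi_{(0,-)}$, that $P_j\Psi_j=P_j\Phi_j$ for $0\leq j\leq n$,
and that
\[
\pmat{\Psi_{(j-1,+)}\\ \Psi_{(j,-)}}=W_j\pmat{\Phi_{(j-1,+)}\\ \Phi_{(j,-)}},
\qquad 1\leq j\leq n.
\]
Hence $(z^{-1}V_j-P_j)\Psi_j=\Phi_j-P_j\Phi_j=Q_jQ_j^*\Phi_j$, and
Proposition~\ref{prop-shell}(a) gives $Q_j^*\Psi_j=M_{z,j}Q_j^*\Phi_j$. By
\eqref{eq-solve},
\[
\pmat{\Psi_{(j,-)}\\ \Phi_{(j,-)}}
=\varphi_\flat(W_j)\pmat{\Phi_{(j-1,+)}\\ \Psi_{(j-1,+)}},\qquad
\pmat{\Phi_{(j,+)}\\ \Psi_{(j,+)}}
=\varphi_\sharp(M_{z,j})\pmat{\Psi_{(j,-)}\\ \Phi_{(j,-)}}.
\]
Compose these relations, starting from
$\smat{\Psi_{(0,-)}\\ \Phi_{(0,-)}}=\bar u\langle e,\Psi\rangle\smat{u\\1}$.
\end{proof}

Now fix $n$ and set
\[
g=e_{(n,+)},\qquad C=\Pi_n\Uu=\Ww\,\Pi_n\Vv .
\]
Thus $C$ performs one step of $\Uu$ and absorbs whatever lands outside $\LL_n$.
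By \eqref{eq-flag}, $C$ vanishes on $\HH_n^\perp$ and has range in $\HH_n$. We
regard it as a contraction on the finite-dimensional space $\HH_n$, where
\[
CC^*=\Pi_n=\one-gg^*.
\]

\begin{lemma}\label{lem-tele}
The vectors $C^kg$ decay exponentially as $k\to\infty$, and on $\HH_n$
\begin{equation}\label{eq-tele}
\one=R_n+\sum_{k\geq0}(C^kg)(C^kg)^*.
\end{equation}
\end{lemma}

\begin{proof}
If $\psi\in\LL_n$ and $\Uu\psi=\lambda\psi$, then $C\psi=\lambda\psi$,
$C^*\psi=\bar\lambda\psi$ and $\psi\perp g$. So $E=\one-R_n$ commutes with $C$
and $C^*$, and $Eg=g$.

Conversely, suppose $C\psi=\lambda\psi$ with $|\lambda|=1$. Then
$\|\Pi_n\Uu\psi\|=\|\Uu\psi\|$, so $\Uu\psi=\Pi_n\Uu\psi=\lambda\psi\in\LL_n$
and $E\psi=0$. Hence all eigenvalues of $C$ on $\Ran E$ lie in the open unit
disk. It follows that $C^kE$, and with it $C^kg$, decays exponentially.

Finally, $E-CEC^*=(\one-CC^*)E=gg^*$. Therefore
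\[
\sum_{k=0}^{K-1}C^kgg^*C^{*k}=E-C^KEC^{*K}\;\longrightarrow\;E
\qquad(K\to\infty).\qedhere
\]
\end{proof}

Let $t_k=\langle e,C^kg\rangle$ be the amplitude for going from the boundary to
the root in $k$ steps. These amplitudes determine the density of $\rho_n$.

\begin{lemma}\label{lem-density}
For $z\in\UU(1)\setminus\Aa_n$,
\[
\Big|\sum_{k\geq0}t_kz^{-k}\Big|^2=\frac{2}{\|T_{z,[0,n]}\smat{u\\1}\|^2}.
\]
\end{lemma}

\begin{proof}
The vectors $\Psi=\sum_{k\geq0}z^{-k}C^kg$ and $\Phi=z^{-1}\Vv\Psi$ lie in
$\HH_n$, and
\[
\Psi=g+z^{-1}\Pi_n\Uu\Psi=g+\Ww\,\Pi_n\Phi .
\]
The last summand lies in $\LL_n$, which is orthogonal to $g$. Thus
$\Pi_n(\Uu-z)\Psi=0$ and $\Psi_{(n,+)}=1$. Also
$\|\Phi\|^2=\|\Psi\|^2=1+\|\Pi_n\Phi\|^2$, which means $|\Phi_{(n,+)}|=1$. Now
take norms in Lemma~\ref{lem-transfer}.
\end{proof}

\section{Proof of Theorem~\ref{th-main} and Theorem~\ref{th-main2}}
\label{sec-proof}

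\begin{proof}[Proof of Proposition~\ref{prop-exact}]
By complex conjugation we may assume $m\geq0$. Lemma~\ref{lem-density},
Parseval's identity and \eqref{eq-tele} give
\[
\rho_n(z^m)=\sum_{k\geq0}t_{k+m}\overline{t_k}
=\sum_{k\geq0}\langle e,C^mC^kg\rangle\langle C^kg,e\rangle
=\langle e,C^me\rangle-\langle e,C^mR_ne\rangle .
\]
Here $C^mR_n=\Uu^mR_n$, because $C$ and $\Uu$ agree on the eigenvectors that
span $\Ran R_n$.

It remains to replace $C$ by $\Uu$ in the first term. By \eqref{eq-flag}, both
$\Uu$ and $\Uu^*$ map $\LL_j$ into $\LL_{j+1}$, so $\Uu^{\pm j}e\in\LL_n$ for
$0\leq j\leq n$. As $C=\Pi_n\Uu$ and $C^*=\Uu^*\Pi_n$, we get $C^je=\Uu^je$ for
$0\leq j\leq n$ and $C^{*l}e=\Uu^{*l}e$ for $0\leq l\leq n+1$. Writing $m=j+l$
yields $\langle e,C^me\rangle=\langle e,\Uu^me\rangle=\mu(z^m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
The spaces $\LL_n$ increase, and their union consists of all finitely supported
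vectors. Hence $R_ne\to Re$. By Proposition~\ref{prop-exact},
$\rho_n(f)\to\mu(f)-\nu(f)$ for every trigonometric polynomial $f$. The case
$m=0$ shows that each $\rho_n$ has mass at most one. The convergence therefore
extends to all continuous $f$ by uniform approximation.

Let $\Psi$ be a finitely supported eigenvector with eigenvalue $z\notin\Aa$. For
large $n$ the left side in Lemma~\ref{lem-transfer} vanishes. Since
$T_{z,[0,n]}$ is invertible, $\langle e,\Psi\rangle=0$. Eigenvectors with
different eigenvalues are orthogonal, so $Re$ lies in the closed span of
eigenvectors with eigenvalues in $\Aa$. Thus $\nu(\UU(1)\setminus\Aa)=0$.
\end{proof}

\begin{rem}
The truncations used in \cite{BMST} are the unitary matrices $C+v\,gg^*\Vv$ on
$\HH_n$, with $v\in\UU(1)$. For $m\geq0$ their $m$-th power is a polynomial in
$v$, whose Haar average is $C^m$. This explains why the single matrix $C$ can
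replace the average.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{th-main2}]
This is the usual duality argument, cf.\ \cite{LS,BMST}. Write
$\dd\rho_n=w_n\,\dd\varphi$. The matrix $T=T_{e^{i\varphi},[0,n]}$ has
$|\det T|=1$, so its singular values are $\|T\|^{\pm1}$ and
\[
\|T\|^{-2}\leq2\pi w_n\leq\|T\|^2 .
\]
Along a subsequence, the norms of $w_n$ and $1/w_n$ in $L^p(I)$ are thus bounded
by a constant $c$. Let $1/p+1/q=1$ and $f\in C_c(I)$. Theorem~\ref{th-main} and
H\"older's inequality give $|(\mu-\nu)(f)|\leq c\|f\|_q$. By duality, $\mu-\nu$
has an $L^p$ density on $I$.

If $f\geq0$ and $f\neq0$, then along the same subsequence the Cauchy--Schwarz
inequality gives
\[
0<\Big(\int_If\,\dd\varphi\Big)^2
\leq\rho_n(f)\int_I\frac f{w_n}\,\dd\varphi\leq c\,\|f\|_q\,\rho_n(f).
\]
Hence $(\mu-\nu)(f)>0$. So the restriction of $\mu-\nu$ to $I$ is an absolutely
continuous measure with support $\overline I$. It is dominated by $\mu$, and
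both inclusions follow.
\end{proof}

\appendix
\section{Linear algebra of a single shell}

\begin{proof}[Proof of Proposition~\ref{prop-shell}]
We drop the index $n$ and write $e_\pm=e_{(n,\pm)}$.

(a) Let $N$ be the span of the eigenvectors of $V$ that lie in $\ker Q^*$. It
reduces $V$ and $P$, and $\Ran Q\subset N^\perp$. Restricting $V$ and $P$ to
$N^\perp$ and projecting $\psi$ onto $N^\perp$ changes neither $M_z$ nor
$Q^*\psi$, and preserves the equation for $\psi$. So we may assume $N=\{0\}$.

Let $|z|=1$ and $z^{-1}V\psi=P\psi+Qx$. Taking norms gives
$\|\psi\|^2=\|P\psi\|^2+\|x\|^2$, that is, $\|Q^*\psi\|=\|x\|$. If $x=0$, then
$Q^*\psi=0$ and $V\psi=z\psi$, so $\psi=0$. Hence $z^{-1}V-P$ is invertible and
$M_z$ is finite. For general $x$ it follows that $Q^*\psi=M_zx$ and
$\|M_zx\|=\|x\|$.

(b) Suppose that $\beta_z=0$ for all $0<|z|<1$, and put
$\psi=(z^{-1}V-P)^{-1}e_+\neq0$. Then $\langle e_-,\psi\rangle=0$ and
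$(\one-P)\psi=\delta_ze_+$, so $(z^{-1}V-\one)\psi=(1-\delta_z)e_+$. Thus $\psi$
is a nonzero multiple of
\[
(z^{-1}V-\one)^{-1}e_+=\sum_{k\geq1}z^kV^{*k}e_+ .
\]
Consequently $\sum_{k\geq1}z^k\langle V^ke_-,e_+\rangle=0$ for all $0<|z|<1$.
This contradicts (A1).
\end{proof}

\end{document}
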